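\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\rato}{\dashrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{section}

\title[Fibre integration and maps preserving a fibration]{An application of fibre integration to the dynamics of meromorphic maps preserving a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

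\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold with $\kappa(X)\geq 0$ and let $\pi\colon X\rato B$ be a dominant meromorphic map to a projective manifold. We show that $B$ carries an integrable rational pluricanonical form which is an eigenvector of every map $f_B$ induced on $B$ by a dominant meromorphic self-map of $X$, and that this property characterizes the maps which arise in this way. The manifold $X$ need not be K\"ahler, and nothing is assumed about $f_B$. The last step of the proof uses the recent non-vanishing theorem for klt pairs.

When $f_B$ preserves a big line bundle we recover Lo Bianco's finiteness theorem, and when $f_B$ is polarized of degree at least two we find that it is a Latt\`es map. We also show, without non-vanishing, that all the birational maps $f_B$ are pseudo-automorphisms of a single klt model of $B$.
\end{abstract}

\maketitle

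\section{Introduction}

Let $X$ be a compact complex manifold and let $\pi\colon X\rato B$ be a dominant meromorphic map to a projective manifold of positive dimension; both manifolds are connected. We say that a dominant rational map $f_B\colon B\rato B$ is \emph{induced by $X$} if it fits in a commutative diagram
$$
\begin{tikzcd}
X \arrow[dashrightarrow]{r}{f} \arrow[dashrightarrow,swap]{d}{\pi} & X \arrow[dashrightarrow]{d}{\pi} \\
B \arrow[dashrightarrow]{r}{f_B}& B
\end{tikzcd}
$$
with $f$ meromorphic and dominant. Every $f_B$ is induced by $B\times\Pj^1$, but restrictions appear when the Kodaira dimension $\kappa(X)$ is non-negative. In that case Lo Bianco \cite{LB} proved by $p$-adic integration that $f_B$ has finite order, provided that $X$ is projective, that $f$ and $f_B$ are birational, and that $f_B$ preserves a big line bundle.

The model for his theorem is the case where $\pi$ is a pluricanonical map. There, finiteness is classical for birational maps of Moishezon manifolds \cite[Theorem 14.10]{Ue}. It was proved by Nakayama and Zhang for dominant self-maps of K\"ahler manifolds \cite[Theorem A]{NZ09}, and by Loginov and Shramov for bimeromorphic maps when $\kappa(X)=\dim X-1$ \cite{LS}. For Lo Bianco's theorem on non-projective hyperk\"ahler manifolds, see \cite[Theorem 3.6]{AV}.

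All these results concern maps $f_B$ which become linear on some projective model of $B$. They say nothing about maps with unbounded degree growth, such as Cremona transformations of positive entropy or non-invertible maps. Our main result removes the hypothesis on $f_B$, together with the projectivity of $X$ and the invertibility of $f$, and determines exactly which maps can be induced.

\begin{THM}\label{main}
Let $B$ be a complex projective manifold and let $S$ be any set of dominant rational self-maps of $B$. The following are equivalent.
\begin{enumerate}
\item There exist a compact complex manifold $X$ with $\kappa(X)\geq 0$ and a dominant meromorphic map $\pi\colon X\rato B$ such that every element of $S$ is induced by $X$.
\item There exists a non-zero integrable rational pluricanonical form $\theta$ on $B$ such that $g^*\theta\in\C^*\theta$ for all $g\in S$.
\item Condition $(1)$ holds with $X$ projective and with an elliptic curve as general fibre of $\pi$.
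\end{enumerate}
\end{THM}

Here a meromorphic section $\theta$ of $K_B^{\otimes m}$, $m\geq1$, is called \emph{integrable} if the measure $|\theta|^{2/m}$ has finite mass (see \S\ref{forms}). The implication $(1)\Rightarrow(2)$ uses the following theorem once, in dimension $\dim B$.

\begin{thm}[Non-vanishing]\label{nv}
Let $(Y,\Delta)$ be a complex projective klt pair with rational boundary. If $K_Y+\Delta$ is pseudo-effective, then $H^0(Y,m(K_Y+\Delta))\neq 0$ for some sufficiently divisible $m>0$.
\end{thm}

In dimension at most three this is classical \cite{KMM}. In general it follows from the existence of good minimal models, established in the 2026 preprint \cite[Theorem 11.1]{Op}; see also \cite[Theorem 1.1]{HJL} and \cite{CaoP}. Our second result does not depend on Theorem \ref{nv}. Recall that a birational map is a \emph{pseudo-automorphism} if neither it nor its inverse contracts a divisor.

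\begin{THM}\label{model}
Let $X$ be a compact complex manifold with $\kappa(X)\geq0$ and let $\pi\colon X\rato B$ be a dominant meromorphic map to a projective manifold. There exists a $\Q$-factorial projective klt pair $(B',\Delta')$, with $B'$ birational to $B$, such that
\begin{enumerate}
\item $K_{B'}+\Delta'$ is pseudo-effective;
\item every birational map induced by $X$ is a pseudo-automorphism of $B'$ preserving $\Delta'$.
\end{enumerate}
\end{THM}

As in \cite{LB}, a birational map $g$ \emph{preserves} a line bundle $L$ if the two pull-backs of $L$ to a resolution of the graph of $g$ are isomorphic. Part (1) of the next corollary contains the main theorem of \cite{LB}, as well as its version for groups without the finite generation assumption made there. Part (3) treats the equation $f_B^*L\simeq L^{\otimes q}$ for $q\geq2$.

\begin{COR}\label{cor}
Let $\pi\colon X\rato B$ be as in Theorem \ref{model}.
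\begin{enumerate}
\item The induced birational maps which preserve a given big line bundle $L$ form a finite group.
\item If an algebraic group $H$ acts faithfully on a smooth projective model of $B$, then the induced maps which belong to $H$ lie in an algebraic subgroup whose identity component is an abelian variety.
\item If an induced map $f_B$ is a morphism and $f_B^*L\simeq L^{\otimes q}$, with $L$ ample and $q\geq2$, then $f_B$ is a Latt\`es map: there exist an abelian variety $A$, a finite surjective morphism $\tau\colon A\to B$ and a morphism $f_A\colon A\to A$ such that $\tau\circ f_A=f_B\circ\tau$.
\end{enumerate}
\end{COR}

\begin{proof}
Let $\theta$ be the $m$-canonical form given by Theorem \ref{main} for the set of all induced maps.

We begin with (2). The stabilizer $H_\theta\subset H$ of the divisor of $\theta$ is an algebraic subgroup containing the induced elements of $H$. Its elements multiply $\theta$ by constants, so they preserve the finite measure $|\theta|^{2/m}$. Suppose that $H_\theta$ contains $\mathbb G_a$ or $\mathbb G_m$, and let $h$ be the element $1\in\mathbb G_a$ or $2\in\mathbb G_m$. The orbit maps extend to $\Pj^1$, so $h^k(x)$ converges to a fixed point for every $x$. Thus only fixed points are recurrent, which contradicts Poincar\'e's recurrence theorem. By Chevalley's theorem, the identity component of $H_\theta$ is therefore an abelian variety.

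For (1), some multiple of $L$ maps $B$ birationally onto a non-degenerate variety $W\subset\Pj^s$. The maps preserving $L$ belong to the stabilizer $H$ of $W$ in $\PGL_{s+1}(\C)$, which acts faithfully on an equivariant resolution of $W$. As $H$ is linear, (2) shows that it contains finitely many induced maps. Those which preserve $L$ are stable under composition, hence form a group.

For (3), let $Y\rato B$ be the cyclic cover attached to $\theta$ in Lemma \ref{cyclic}, and let $\overline Y$ be the normalization of $B$ in $\C(Y)$. Then $\overline Y$ is not uniruled, and $f_B$ lifts to an endomorphism of $\overline Y$ polarized by the pull-back of $L$. By \cite{NZ10} and \cite[Theorem 1.21]{GKP}, a non-uniruled normal projective variety with a non-invertible polarized endomorphism has a finite cover by an abelian variety to which the endomorphism lifts.
\end{proof}

\begin{rem}
The finiteness of the order in (1) also follows from the case $B=\Pj^1$ of Theorem \ref{model}. Indeed, if $f_B$ had infinite order, its Jordan form in $\PGL_{s+1}(\C)$ would give a non-constant rational function $\varphi$ with $\varphi\circ f_B=\varphi+1$, or with $\varphi\circ f_B=\lambda\varphi$ and $\lambda$ not a root of unity. But Theorem \ref{model}, applied to $\varphi\circ\pi$, provides a finite invariant subset of $\Pj^1$ with at least three points. For $B=\Pj^d$, part (3) should be compared with the characterization of Latt\`es maps by their Green measure \cite{BD}.
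\end{rem}

For projective $X$, the usual source of a boundary divisor on the base is the canonical bundle formula \cite{FM}. Its positivity comes from Hodge theory and fails for non-K\"ahler manifolds; see \cite{LS} and Example \ref{twistor}. We use instead a Wronskian of periods. The idea of differentiating a section of a flat bundle to obtain tensors on the base goes back to Viehweg and Zuo \cite{VZ}, and it was combined with the positivity of cotangent bundles in \cite{CP,PS}. Those arguments need the curvature of Hodge metrics, whereas the Wronskian only needs Poincar\'e duality on the fibres.

\subsection{The case of the algebraic reduction}

A compact complex manifold $X$ has a dominant meromorphic map $X\rato B$ to a projective manifold whose function field is the field of meromorphic functions on $X$. Every dominant meromorphic self-map $f$ of $X$ descends to $B$, so the results above apply to all such $f$. When the algebraic dimension $\dim B$ is small they take the following form, for which only the classical cases of Theorem \ref{nv} are needed.

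\begin{COR}
Let $X\rato B$ be the algebraic reduction of a compact complex manifold with $\kappa(X)\geq0$.
\begin{enumerate}
\item If $\dim B=1$, then each $f_B$ is an automorphism of finite order, an affine map of an elliptic curve, or a Latt\`es map of $\Pj^1$.
\item If $\dim B=2$, then the whole group of bimeromorphic transformations of $X$ acts by automorphisms on some smooth projective model of $B$.
\end{enumerate}
\end{COR}

\begin{proof}
In (1) only the case $B=\Pj^1$ requires an argument, and it is covered by Corollary \ref{cor}. For (2), a pseudo-automorphism of a normal projective surface is an automorphism, so we may take the minimal resolution of the surface $B'$ of Theorem \ref{model}.
\end{proof}

\section{Examples}

\begin{ex}
Let $X$ be the elliptic curve $y^2=z^3-z$, let $\pi=z$, and let $f$ be multiplication by an integer $k\neq0$. The form $\theta=dz^{\otimes2}/(z^3-z)$ on $\Pj^1$ is integrable and satisfies $f_B^*\theta=k^2\theta$. Since $\Pj^1$ has no non-zero holomorphic pluricanonical form and no non-zero integrable rational $1$-form, Theorem \ref{main} has to allow both poles and degrees $m>1$.
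\end{ex}

\begin{ex}
A H\'enon map $g$ of $\C^2$ multiplies $dx\wedge dy$ by a constant. It has no periodic algebraic curve in $\C^2$ \cite{BS}, so a rational pluricanonical eigenform of $g$ has no zeros or poles there. Such a form is proportional to a power of $dx\wedge dy$, and is not integrable. Hence $g$ is not induced by any compact complex manifold of non-negative Kodaira dimension.
\end{ex}

\begin{ex}\label{twistor}
The following threefold goes back to Blanchard, Atiyah and Calabi. Let $Z\to\Pj^1$ be the twistor family of a flat real $4$-torus, let $B$ be the genus three curve $y^2=\zeta^8-1$, and put $X=Z\times_{\Pj^1}B$. The bundles $K_{X/B}$ and $K_B$ are the pull-backs of $\mc O_{\Pj^1}(-2)$ and $\mc O_{\Pj^1}(2)$. So $K_X$ is trivial, while $\pi_*K_{X/B}$ has negative degree, which cannot happen for a K\"ahler manifold. Up to a constant, the image on $B$ of the volume form of $X$ is
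$$
(1+|\zeta|^2)^2\left|\frac{d\zeta}{y}\right|^2=\left|\frac{d\zeta}{y}\right|^2+2\left|\frac{\zeta\, d\zeta}{y}\right|^2+\left|\frac{\zeta^2d\zeta}{y}\right|^2 .
$$
The tensor constructed in \S\ref{wronskian} is here the classical Wronskian of the holomorphic differentials of $B$.
\end{ex}

\begin{ex}
The Hopf surface $(\C^2\setminus\{0\})/\langle 2\,\mathrm{id}\rangle$ contains no rational curve, and it induces every automorphism of $\Pj^1$. So the assumption $\kappa(X)\geq0$ cannot be replaced by non-uniruledness. We do not know whether, for non-K\"ahler $X$, it can be replaced by the pseudo-effectivity of $K_X$.
\end{ex}

\section{Elements of fibre integration}

In this section we prove the properties of fibre integrals which we need. They are elementary; much finer asymptotic results can be found in \cite{Ba}. From now on $d=\dim B$, and a \emph{model} is a projective manifold with a birational map to $B$.

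\subsection{Integrable forms}\label{forms}

Let $X$ be a compact complex manifold of dimension $n$. A meromorphic $m$-canonical form, written locally as $\Omega=u\,(dx)^{\otimes m}$ with $dx=dx_1\wedge\dots\wedge dx_n$, defines the measure
$$|\Omega|^{2/m}=|u|^{2/m}\,i^{n^2}dx\wedge d\bar x .$$
For $m=1$, the form is integrable if and only if it is holomorphic. A product of integrable $m$-canonical forms is integrable, by the inequality of arithmetic and geometric means. If $f\colon X'\rato X$ is a dominant meromorphic map between compact manifolds of the same dimension, then
\begin{equation}\label{degree}
f_*|f^*\Omega|^{2/m}=\deg(f)\,|\Omega|^{2/m}.
\end{equation}

We call \emph{period measure} on $B$ a measure $\mu=\pi_*|\Omega|^{2/m}$, where $\pi\colon X\rato B$ is a dominant meromorphic map from a compact complex manifold and $\Omega\neq0$ is integrable. It is finite, non-zero and absolutely continuous, and it defines a period measure on every model.

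\begin{lemma}\label{root}
Every period measure can be written as $\pi_*|\omega|^2$, where $\pi\colon X\to B$ is holomorphic and $\omega$ is a holomorphic form of top degree.
\end{lemma}

\begin{proof}
Consider the set of $\xi\in K_{X,x}$ with $\xi^{\otimes m}=\Omega(x)$, for $x$ outside the divisor of $\Omega$. Its closure in $\Pj(K_X\oplus\mc O_X)$ is analytic. Let $\tau\colon X'\to X$ be a resolution of one of its irreducible components, chosen so that $\pi\circ\tau$ is holomorphic. The tautological form $\omega$ on $X'$ satisfies $\omega^{\otimes m}=\tau^*\Omega$. By \eqref{degree} it is integrable, hence holomorphic, and $(\pi\circ\tau)_*|\omega|^2=\deg(\tau)\mu$. It remains to rescale $\omega$.
\end{proof}

\subsection{Periods}

\begin{lemma}\label{periods}
Let $\mu=\pi_*|\omega|^2$ be as in Lemma \ref{root}, let $B^\circ\subset B$ be the Zariski-open set of regular values of $\pi$, and put $e=\dim X-d$. Locally on $B^\circ$ one can write
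\begin{equation}\label{squares}
\mu=\sum_{l=1}^r\varepsilon_l\,|p_l|^2,\qquad \varepsilon_l=\pm1,
\end{equation}
where the $p_l$ are holomorphic $d$-forms, linearly independent over $\C$. On a connected open set, two such families $(p_l)$ differ by a constant matrix whose determinant has modulus $1$. Their spans form a local system $P\subset K_{B^\circ}$ of rank $r\geq1$, which is a subquotient of $R^e\pi_*\C$.
\end{lemma}

\begin{proof}
Over a small coordinate ball $U\subset B^\circ$, Ehresmann's theorem gives a smooth trivialization $\pi^{-1}(U)\simeq U\times F$, where $F$ may be disconnected. Dividing $\omega$ by $\pi^*dz$, where $dz=dz_1\wedge\dots\wedge dz_d$, we get a holomorphic $e$-form $\eta_z$ on each fibre $X_z$. The forms $\omega$ and $\eta_z$ are closed, being holomorphic of top degree.

Let $\gamma$ be a closed $e$-form on $F$, regarded as a form on $U\times F$. Since $\omega\wedge\gamma$ is closed, so is its fibre integral
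$$\pi_*(\omega\wedge\gamma)=\Big(\int_{X_z}\eta_z\wedge\gamma\Big)dz,$$
which is therefore holomorphic. This defines a map of sheaves $R^e\pi_*\C\to K_{B^\circ}$, whose image $P'$ is a local system by the identity theorem.

Fix a basis $(\gamma_j)$ of $H^e(F,\C)$. By Poincar\'e duality, $[\eta_z]=\sum u_j(z)\gamma_j$ with $u_j\,dz\in P'(U)$. Fubini's theorem gives
$$\mu=\Big(i^{e^2}\int_{X_z}\eta_z\wedge\overline{\eta_z}\Big)|dz|^2=\sum_{j,k}q_{jk}u_j\overline{u_k}\,|dz|^2,
\qquad q_{jk}=i^{e^2}\int_F\gamma_j\wedge\overline{\gamma_k}.$$
The matrix $(q_{jk})$ is constant and Hermitian. Express the $u_j\,dz$ in a basis of $P'(U)$, diagonalize the resulting Hermitian matrix, and discard the zero terms. This gives \eqref{squares}, with $p_l\in P'(U)$.

The kernel $\sum\varepsilon_l\,p_l(z)\otimes\overline{p_l(z')}$ is holomorphic in $z$ and antiholomorphic in $z'$, so it is determined by its restriction $\mu$ to the diagonal. As $z'$ varies, the forms in $z$ which it defines span $\langle p_1,\dots,p_r\rangle$. This space thus depends only on $\mu$. The transition matrix between two families takes one diagonal Hermitian matrix with entries $\pm1$ to another, so its determinant has modulus $1$. Finally, $r$ is constant because $B^\circ$ is connected, and it is positive because $\mu\neq0$.
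\end{proof}

\subsection{Behaviour along a divisor}

Let $E\subset B$ be a prime divisor. We work in a small polydisc $U$ centred at a general point $b$ of $E$, with coordinates $(t,y_2,\dots,y_d)$ such that $E\cap U=\{t=0\}$ and $U\setminus E\subset B^\circ$. We write $\mc L_v$ for the Lie derivative along $v$.

\begin{lemma}\label{divisor}
In this situation the following hold.
\begin{enumerate}
\item The eigenvalues of the monodromy of $P$ around $E$ are roots of unity.
\item Let $\mc D$ and $\mc D'$ be products of Lie derivatives along the fields $t\partial_t,\partial_{y_2},\dots,\partial_{y_d}$, and let $\overline{\mc D'}$ be the conjugate of $\mc D'$. Then the smooth form $\mc D\overline{\mc D'}\mu$ on $U\setminus E$ has finite mass near $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A modification of $X$ changes neither $\mu$ nor $P$, so we may assume that $\pi^{-1}(E)$ has simple normal crossings. Being general, $b$ is a regular value of the map to $E$ from each stratum of $\pi^{-1}(E)$. Near every point of $\pi^{-1}(b)$ there are then coordinates $x_1,\dots,x_n$ in which
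$$\pi(x)=(x_1^{m_1}\cdots x_k^{m_k},\,x_{k+1},\dots,x_{k+d-1}),\qquad m_j\geq1.$$

Part (1) is the monodromy theorem for the restriction of $\pi$ over the disc $\{y=0\}$, since $P$ is a subquotient of $R^e\pi_*\C$. No K\"ahler hypothesis is needed: the monodromy of the Milnor fibre of a monomial has finite order, and one concludes with the spectral sequence of nearby cycles \cite{De}.

For (2), the fields $t\partial_t$ and $\partial_{y_j}$ lift in the above coordinates to $m_1^{-1}x_1\partial_{x_1}$ and $\partial_{x_{k+j-1}}$. After shrinking $U$, a partition of unity gives smooth lifts on all of $\pi^{-1}(U)$, and their conjugates lift the conjugate fields. Let $\tilde v$ be a smooth lift of $v$ and let $\sigma$ be a smooth form of top degree on $\pi^{-1}(U)$. For each test function $\chi$ on $U$, Stokes' formula gives
$$\int(\chi\circ\pi)\,\mc L_{\tilde v}\sigma=-\int\big((v\chi)\circ\pi\big)\,\sigma .$$
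In other words, $\mc L_v\pi_*\sigma=\pi_*\mc L_{\tilde v}\sigma$ as distributions. Starting from $\sigma=|\omega|^2$, we find that $\mc D\overline{\mc D'}\mu$ is the push-forward of a smooth form of top degree. As $\pi$ is proper, it has locally finite mass.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{model}}

As in \cite{LB}, we push an invariant volume form of $X$ down to $B$. The remaining task is to extract an algebraic object from the resulting measure. The steps are the following.
\begin{enumerate}
\item The Wronskian of the forms in \eqref{squares} is a holomorphic tensor, well defined up to constants of modulus $1$. In a logarithmic frame it vanishes along every divisor.
\item Its poles define a klt boundary $\Delta$ on a suitable model. By a theorem of Campana and P\u aun, $K+\Delta$ is pseudo-effective.
\item The case of $\Pj^1$ gives a pluricanonical form on $X$ which is an eigenvector of all the maps $f$ simultaneously.
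\item For the corresponding measure on $B$, the induced maps preserve the spaces $H^0(m(K+\Delta))$. Non-vanishing then gives Theorem \ref{main}, and a partial minimal model gives Theorem \ref{model}.
\end{enumerate}

\subsection{The Wronskian of a period measure}\label{wronskian}

Let $\mu$ be a period measure on $B$ and let $p_1,\dots,p_r$ be as in \eqref{squares}. Given $\nu\in\Z_{\geq0}^r$ and local holomorphic vector fields $v=(v_{j,s})$ on $B^\circ$, with $1\leq j\leq r$ and $1\leq s\leq\nu_j$, set
$$\mc D_j=\mc L_{v_{j,1}}\cdots\mc L_{v_{j,\nu_j}},\qquad w_\nu(v)=\det(\mc D_jp_l)_{j,l}\in K_B^{\otimes r}.$$
The Taylor series of the $p_l$ at a point are linearly independent, so some $w_\nu$ is not identically zero. We fix such a $\nu$ with $M=\sum\nu_j$ minimal, and we put $w=w_\nu$ and $N=M+r$.

A holomorphic differential operator of order at most $k$ on $K_B$ is locally an $\mc O_B$-linear combination of products of at most $k$ Lie derivatives. By minimality, $\det(\mc D_jp_l)$ therefore vanishes for all operators $\mc D_j$ whose orders add up to less than $M$. Multiplying one field $v_{j,s}$ by a function multiplies $\mc D_j$ by that function, up to terms of lower order. Hence $w$ is $\mc O_B$-multilinear in $v$.

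Thus $w$ is a non-zero multivalued holomorphic section of
$$(\Omega^1_B)^{\otimes M}\otimes K_B^{\otimes r}$$
over $B^\circ$. By Lemma \ref{periods}, its branches differ by constants of modulus $1$. The construction is not affected by shrinking $B^\circ$, so it can be carried out on every model with the same $\nu$.

Suppose that a dominant rational map $g$ satisfies $g^*\mu=c\mu$ for a constant $c>0$, where $\mu$ is pulled back as a differential form. Then the forms $c^{-1/2}g^*p_l$ satisfy \eqref{squares} near a general point. Consequently
\begin{equation}\label{natural}
g^*w=c^{r/2}w\quad\text{up to constants of modulus }1 .
\end{equation}

Now let $E$ be a prime divisor on a model, with coordinates as in Lemma \ref{divisor}. The forms $dt/t,dy_2,\dots,dy_d$ induce a frame $(e_I)$ of $(\Omega^1)^{\otimes M}\otimes K^{\otimes r}$ on $U\setminus E$. Write $w=\sum w_Ie_I$.

\begin{lemma}[Key lemma]\label{key}
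Each non-zero $w_I$ has the form $t^{\beta_I}u_I$, where $\beta_I$ is a positive rational number and $u_I$ is holomorphic near $b$ and not identically zero on $E$.
\end{lemma}

\begin{proof}
Put $\vartheta=(dt/t)\wedge dy_2\wedge\dots\wedge dy_d$. The coefficient $w_I$ is obtained by evaluating $w$ on fields taken among $t\partial_t,\partial_{y_2},\dots,\partial_{y_d}$. For the corresponding operators write $\mc D_jp_l=u_{jl}\vartheta$, so that $w_I=\det(u_{jl})$. Differentiating \eqref{squares} gives
$$\mc D_j\overline{\mc D_k}\,\mu=h_{jk}|\vartheta|^2,\qquad h_{jk}=\sum_l\varepsilon_l\,u_{jl}\overline{u_{kl}} .$$
Hence $|w_I|^2=|\det(h_{jk})|\leq r!\,\max|h_{jk}|^r$. By Lemma \ref{divisor}(2), we have near $b$
\begin{equation}\label{integrable}
\int|w_I|^{2/r}\,\frac{|dt\wedge dy_2\wedge\dots\wedge dy_d|^2}{|t|^2}<+\infty .
\end{equation}
The function $|w_I|^{2/r}$ is single-valued and plurisubharmonic on $U\setminus E$. Apply the mean value inequality on polydiscs of radius $|t|/2$ in the first variable and of fixed radius in the others. Together with \eqref{integrable}, it shows that $w_I$ is bounded near $b$.

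The monodromy of $w$ around $E$ is the determinant of that of $P$, which is a root of unity by Lemma \ref{divisor}(1). So $w_I$ is a rational power of $t$ times a single-valued function, and by boundedness that function is meromorphic. This gives the stated form, and \eqref{integrable} forces $\beta_I>0$.
\end{proof}

We denote by $\beta(E)=\min_I\beta_I$ the order of $w$ along $E$ in the logarithmic frame. The monodromy of $w$ around $E$ is $\exp(2\pi i\beta(E))$.

\subsection{A boundary divisor on the base}

Let $N_I$ be the number of factors $dt/t$ in $e_I$, including those coming from $K^{\otimes r}$, so that $r\leq N_I\leq N$. Define
$$a(E)=\min\Big\{1,\ \min_{w_I\neq0}\frac{\beta_I}{N_I}\Big\}\in\Q\cap(0,1].$$
Equivalently, $a(E)$ is the largest $a\in(0,1]$ such that $w$ is bounded near a general point of $E$ for the cone metric
$$|t|^{2a-2}|dt|^2+|dy_2|^2+\dots+|dy_d|^2 .$$
For $a\leq1$, a change of coordinates alters this metric only by bounded factors. So $a(E)$ depends only on the valuation defined by $E$. It equals $1$ if $w$ is holomorphic at a general point of $E$. On every model $Y$ we thus obtain a $\Q$-divisor
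$$\Delta_Y=\sum_{E\subset Y}(1-a(E))\,E$$
with coefficients in $[0,1)$.

Let $g\colon B\rato B$ be dominant and let $E$ be a prime divisor on a model. Since $g$ is generically finite, there are a prime divisor $F$ on some model and an integer $k\geq1$ such that $\ord_E\circ g^*=k\ord_F$. In suitable coordinates at general points of $E$ and $F$ we have
\begin{equation}\label{local}
g(t,y)=(t^k,y).
\end{equation}

\begin{lemma}\label{angles}
If $g^*\mu=c\mu$ for a constant $c>0$, then $a(E)\leq k\,a(F)$. If moreover $g$ is birational, then $a(E)=a(F)$.
\end{lemma}

\begin{proof}
By \eqref{local}, the cone metric with parameter $a(E)/k$ along $F$ pulls back, up to bounded factors, to the cone metric with parameter $a(E)$ along $E$. The tensor $w$ is bounded for the latter, hence for the former by \eqref{natural}. So $a(F)\geq a(E)/k$. If $g$ is birational, then $k=1$ and the same inequality applies to $g^{-1}$.
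\end{proof}

\begin{lemma}\label{smooth}
There is a model $B_1$ on which the support of $\Delta_{B_1}$ is smooth.
\end{lemma}

\begin{proof}
Choose a model $B_0\supset B^\circ$ on which $D=B_0\setminus B^\circ$ is a divisor with simple normal crossings; we may assume $D\neq0$. Let $\beta>0$ be the minimum of $\beta(E)$ over the components of $D$. Near a point where these components are $E_j=\{t_j=0\}$, the tensor $\prod t_j^{-\beta(E_j)}\,w$ is single-valued. Its coefficients in a frame induced by $\Omega^1(\log D)$ are holomorphic in codimension one by Lemma \ref{key}, hence everywhere.

Let $h\colon Y\to B_0$ be a composition of blow-ups of strata of the successive total transforms of $D$. Logarithmic forms pull back to logarithmic forms, so $\beta(E)\geq\beta\mult_E(h^*D)$ for each component $E$ of $h^*D$. Call $E$ \emph{small} if $\mult_E(h^*D)<N/\beta$. Since $a(E)\geq\min\{1,\beta(E)/N\}$, only small components can appear in $\Delta_Y$. It is enough to make them disjoint.

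Give each irreducible component of the intersection of two small components a weight, equal to the sum of the two multiplicities. Blow up one of minimal weight $s$. The exceptional divisor has multiplicity $s$, so every newly created intersection of small components has weight greater than $s$, while the number of those of weight $s$ drops. All weights are integers less than $2N/\beta$, so the process stops.
\end{proof}

We fix such a model and write $\Delta=\Delta_{B_1}$. The support of $\Delta$ is smooth and its coefficients are less than $1$. Hence $(B_1,\Delta)$ is klt, and \emph{every exceptional divisor over $B_1$ has positive discrepancy} with respect to this pair \cite[Corollary 2.31]{KM}.

Next we recall the theorem of Campana and P\u aun. Let $Y$ be a projective manifold and let $\Theta$ be a $\Q$-divisor with simple normal crossings and coefficients in $[0,1]$. On an adapted cover $\gamma\colon\widehat Y\to Y$, which is a suitable finite Galois cover with $\widehat Y$ smooth, one defines the orbifold cotangent bundle $\gamma^*\Omega^1(Y,\Theta)$ \cite[\S5]{CP}. Over an open set where $\Theta=(1-a)\{t=0\}$, it is freely generated by the pull-backs of $t^a\,dt/t,dy_2,\dots,dy_d$. Its determinant is $\gamma^*(K_Y+\Theta)$.

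\begin{thm}[{\cite[Theorem 7.6]{CP}}]\label{cp}
Let $\Lambda$ be a pseudo-effective line bundle on $Y$. If there is a non-zero map
$$\gamma^*\Lambda\longrightarrow\big(\gamma^*\Omega^1(Y,\Theta)\big)^{\otimes s}\otimes\big(\gamma^*(K_Y+\Theta)\big)^{\otimes p}$$
with $s\geq0$ and $p\geq1$, then $K_Y+\Theta$ is pseudo-effective.
\end{thm}

\begin{lemma}\label{psef}
The divisor $K_{B_1}+\Delta$ is pseudo-effective.
\end{lemma}

\begin{proof}
Choose $k\geq1$ such that $k\beta(E)\in\Z$ for every component $E$ of $B_1\setminus B^\circ$. The branches of $w^{\otimes k}$ span a unitary local system of rank one on $B^\circ$, with trivial monodromy around each such $E$. It extends to $B_1$ and defines a numerically trivial line bundle $\Lambda$.

On an adapted cover $\gamma$ of $(B_1,\Delta)$, the tensor $w^{\otimes k}$ gives, over $B^\circ$, a non-zero map
$$\gamma^*\Lambda\longrightarrow\big(\gamma^*\Omega^1(B_1,\Delta)\big)^{\otimes kM}\otimes\big(\gamma^*(K_{B_1}+\Delta)\big)^{\otimes kr}.$$
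By the definition of $a(E)$, its coefficients are bounded near a general point of every divisor of the cover. So it extends holomorphically to the whole cover. As $kr\geq1$, Theorem \ref{cp} applies.
\end{proof}

\subsection{An invariant volume form on $X$}

We need a single form which is an eigenvector of all the maps under consideration, first on $X$ and later on $B$. For birational maps of projective klt pairs such a form is provided by \cite{Ue,FG}. The following lemma covers our setting.

\begin{lemma}\label{eigen}
Let $V\neq0$ be a finite-dimensional space of integrable $m$-canonical forms on a compact complex manifold $Z$. There is a product of non-zero elements of $V$ which is an eigenvector of $f^*$ for every dominant meromorphic map $f\colon Z\rato Z$ with $f^*V\subset V$.
\end{lemma}

\begin{proof}
Let $\Phi\colon Z\rato\Pj(V^\vee)$ be the evaluation map, and put $\mu_\Omega=\Phi_*|\Omega|^{2/m}$ for $\Omega\in V$. For $A\in\GL(V)$, let $g_A$ be the automorphism of $\Pj(V^\vee)$ given by the transpose of $A$. Consider the subgroup
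$$\Gamma=\{A\in\GL(V)\mid (g_A)_*\mu_{A\Omega}=\mu_\Omega\text{ for all }\Omega\in V\}.$$
By dominated convergence $\mu_\Omega$ depends continuously on $\Omega$, so $\Gamma$ is closed. It preserves the function $\Omega\mapsto\int|\Omega|^{2/m}$, which is continuous, homogeneous and positive outside the origin. Hence $\Gamma$ is compact. If $f^*V\subset V$, then $\Phi\circ f=g_{f^*}\circ\Phi$, and \eqref{degree} shows that $\deg(f)^{-m/2}f^*\in\Gamma$.

An element $A\in\Gamma$ is diagonalizable, with eigenvalues of modulus $1$. Let $\Omega_0,\Omega_1$ be independent eigenvectors, with eigenvalues $\lambda_0,\lambda_1$, and put $\lambda=\lambda_1/\lambda_0$. The function $\varphi=\Omega_1/\Omega_0$ is non-constant on $Z$. Regarded as a rational function on $\Pj(V^\vee)$, it satisfies $\varphi\circ g_A=\lambda\varphi$. As $g_A$ preserves $\mu_{\Omega_0}$, the period measure $\varphi_*|\Omega_0|^{2/m}$ on $\Pj^1$ is invariant under $z\mapsto\lambda z$.

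By Lemma \ref{angles}, so is its boundary $\Delta_{\Pj^1}$. This divisor has coefficients less than $1$, and degree at least $2$ by Lemma \ref{psef}. Its support therefore contains a point other than $0$ and $\infty$, and $\lambda$ is a root of unity.

The image of $\Gamma$ in $\PGL(V)$ is thus a compact Lie group in which every element has finite order, so it is finite. Take a $\Gamma$-orbit of lines in $V$, choose a generator of each line, and multiply these generators.
\end{proof}

If $\kappa(X)\geq0$, we apply the lemma to a non-zero space of holomorphic pluricanonical forms on $X$; such a space $H^0(X,mK_X)$ is stable under every $f^*$ by Hartogs' theorem. After changing $m$, we obtain $0\neq\Omega\in H^0(X,mK_X)$ such that
\begin{equation}\label{Omega}
f^*\Omega\in\C^*\Omega\qquad\text{and}\qquad f_*|\Omega|^{2/m}=|\Omega|^{2/m}
\end{equation}
for every dominant meromorphic map $f\colon X\rato X$. The second formula follows from the first and from \eqref{degree}, by comparing total masses.

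\subsection{Conclusion of the proof of Theorem \ref{main}}

The converse direction rests on a standard cyclic cover.

\begin{lemma}\label{cyclic}
Let $S$ and $\theta$ be as in condition $(2)$ of Theorem \ref{main}. There is a projective manifold $Y$ with $H^0(Y,K_Y)\neq0$, on which a finite cyclic group $G$ acts faithfully with quotient birational to $B$, such that every $g\in S$ lifts to a dominant rational self-map of $Y$ commuting with $G$.
\end{lemma}

\begin{proof}
Write $\theta=u\,\theta_0^{\otimes m}$, with $\theta_0$ a rational $d$-form and $u\in\C(B)$. If $\theta$ is a proper power of a rational pluricanonical form, that form is again integrable and an eigenvector of every $g\in S$. So we may assume that $T^m-u$ is irreducible over $\C(B)$. Let $\xi$ be a root, let $G$ be the Galois group, and let $Y$ be a smooth projective $G$-equivariant model of the field $\C(B)(\xi)$. The form $\xi\theta_0$ on $Y$ is integrable by \eqref{degree}, hence holomorphic.

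If $g^*\theta=c\theta$ and $g^*\theta_0=J\theta_0$, then $g^*u=cu/J^m$. So $g^*$ extends to $\C(Y)$ by $\xi\mapsto c^{1/m}\xi/J$, and this extension commutes with $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (1). Assume (2), take $Y$ and $G$ from Lemma \ref{cyclic}, and let $G$ act faithfully by translations on an elliptic curve $C$. The diagonal action on $Y\times C$ is free, so $X=(Y\times C)/G$ is a projective manifold with $\kappa(X)=\kappa(Y)\geq0$. The general fibre of $X\rato B$ is $C$. If $g_Y$ lifts $g\in S$ as in the lemma, then $g_Y\times\mathrm{id}_C$ descends to $X$. This proves (3).

It remains to show that (1) implies (2). After a modification of $X$, we may assume that $\pi$ is holomorphic.

\smallskip
\emph{Step 1: connected fibres.} Suppose that $\pi$ has connected fibres. Take $\Omega$ as in \eqref{Omega} and put $\mu=\pi_*|\Omega|^{2/m}$. Let $g\in S$ be induced by $f$, with $f^*\Omega=c\Omega$.

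For general $b\in B$, the map $f$ restricts to a dominant map $X_b\rato X_{g(b)}$ between connected manifolds, whose degree $\delta$ does not depend on $b$. Choose coordinates $z'$ near $g(b)$, and use $z=z'\circ g$ near $b$. Dividing $\Omega$ by $(dz)^{\otimes m}$ and by $(dz')^{\otimes m}$ gives $m$-canonical forms $\eta$ on $X_b$ and $\eta'$ on $X_{g(b)}$, with $f^*\eta'=c\eta$. Hence
$$\delta\int_{X_{g(b)}}|\eta'|^{2/m}=|c|^{2/m}\int_{X_b}|\eta|^{2/m}.$$
These integrals are the densities of $\mu$ at $g(b)$ and at $b$, so $g^*\mu=\delta^{-1}|c|^{2/m}\mu$. Thus Lemma \ref{angles} applies to $g$.

Let $(B_1,\Delta)$ be the pair attached to $\mu$. By Lemma \ref{psef} and Theorem \ref{nv}, there is $\ell\geq1$ such that $\ell\Delta$ is integral and
$$V=H^0\big(B_1,\ell(K_{B_1}+\Delta)\big)\neq0.$$
The elements of $V$ are rational $\ell$-canonical forms with poles of order less than $\ell$ along a smooth divisor, so they are integrable.

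We claim that $g^*V\subset V$. For a non-zero rational $\ell$-canonical form $\theta$ and a prime divisor $E$ on any model, put $A_\theta(E)=1+\ord_E(\theta)/\ell$. Then $\theta\in V$ if and only if $A_\theta(E)\geq a(E)$ for all $E\subset B_1$. For $\theta\in V$ the same inequality holds for divisors which are exceptional over $B_1$: they have positive discrepancy, so $A_\theta(E)>1$. Now let $E\subset B_1$, and let $F$ and $k$ be as in \eqref{local}. That formula and Lemma \ref{angles} give
$$A_{g^*\theta}(E)=k\,A_\theta(F)\geq k\,a(F)\geq a(E),$$
which proves the claim. Lemma \ref{eigen}, applied to $B_1$ and $V$, gives a form as in (2).

\smallskip
\emph{Step 2: the general case.} Let $\widetilde B$ be a projective resolution of the finite cover of $B$ in the Stein factorization of $\pi$. Its function field is the algebraic closure of $\C(B)$ in the field of meromorphic functions on $X$. So every $f$ which descends to $B$ also descends to $\widetilde B$. By Step 1, the resulting self-maps of $\widetilde B$ have a common integrable eigenform $\tilde\theta$, say of degree $\ell$.

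Write $\tilde\theta=u\theta_0$, with $\theta_0$ a rational $\ell$-canonical form on $B$ and $u\in\C(\widetilde B)$. Let $u_1,\dots,u_s$ be the roots of the minimal polynomial of $u$ over $\C(B)$, and set
$$\theta=u_1\cdots u_s\,\theta_0^{\otimes s}.$$
This is a non-zero rational $\ell s$-canonical form on $B$. It is integrable, because
$$|\theta|^{2/(\ell s)}\leq\frac1s\sum_j|u_j\theta_0|^{2/\ell}$$
and the right-hand side is a constant multiple of the push-forward of $|\tilde\theta|^{2/\ell}$.

Let $g\in S$, with lift $\tilde g$ to $\widetilde B$ and $\tilde g^*\tilde\theta=c\tilde\theta$. Then $\tilde g^*u=\alpha u$, where $\alpha=c\,\theta_0/g^*\theta_0\in\C(B)^*$. Applying $g^*$ to the coefficients of the minimal polynomial of $u$ gives a monic polynomial of degree $s$ which vanishes at $\alpha u$. Since $\alpha u$ has degree $s$ over $\C(B)$, this is its minimal polynomial. Comparing constant terms, we get $g^*(u_1\cdots u_s)=\alpha^su_1\cdots u_s$. Hence $g^*\theta=c^s\theta$.
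\end{proof}

\subsection{A model for the birational maps}

The last argument is a logarithmic version of the construction of quasi-minimal models in \cite{PrSh}. For a pseudo-effective divisor $D$ on a projective manifold, let $N_\sigma(D)$ be the negative part of its divisorial Zariski decomposition. We use two of its properties \cite[Chapter III]{Na}:
\begin{itemize}
\item if $A$ is ample, then $N_\sigma(D+sA)$ increases to the effective divisor $N_\sigma(D)$ as $s$ decreases to $0$;
\item if $h$ is a birational morphism of projective manifolds and $R$ is effective and $h$-exceptional, then $N_\sigma(h^*D+R)=N_\sigma(h^*D)+R$ and $h_*N_\sigma(h^*D)=N_\sigma(D)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{model}]
Take $\Omega$ as in \eqref{Omega}. The period measure $\mu=\pi_*|\Omega|^{2/m}$ is invariant under every induced birational map. Let $(B_1,\Delta)$ be the pair attached to $\mu$, and put $D=K_{B_1}+\Delta$. This divisor is pseudo-effective by Lemma \ref{psef}.

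Choose an ample divisor $A$ and a rational $s>0$ so small that $N_\sigma(D+sA)$ and $N_\sigma(D)$ have the same support. Choose an effective $A_s\sim_\Q sA$ with $(B_1,\Delta+A_s)$ klt. A projective klt pair with big boundary and pseudo-effective log canonical divisor has a $\Q$-factorial log terminal model \cite[Theorem 1.2]{BCHM}. Let $\psi\colon B_1\rato B'$ be such a model of $(B_1,\Delta+A_s)$. The map $\psi$ extracts no divisor, and it contracts exactly the components of $N_\sigma(D+sA)$, that is, those of $N_\sigma(D)$. Put $\Delta'=\psi_*\Delta$. Then $(B',\Delta')$ is klt, and $K_{B'}+\Delta'=\psi_*D$ is pseudo-effective.

Let $h\colon Y\to B_1$ be a birational morphism from a projective manifold. Since exceptional divisors have positive discrepancy and $\Delta_Y\geq0$, we have
$$K_Y+\Delta_Y=h^*D+R,$$
where $R$ is effective and its components are exactly the $h$-exceptional divisors. It follows that the prime divisors contracted by $\psi\circ h$ are exactly the components of $N_\sigma(K_Y+\Delta_Y)$.

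Let $g$ be an induced birational map, viewed on $B_1$, and choose $h$ such that $g\circ h$ is also a morphism. By Lemma \ref{angles}, the morphisms $h$ and $g\circ h$ define the same divisor $\Delta_Y$. Therefore $\psi\circ h$ and $\psi\circ g\circ h$ contract the same prime divisors, and neither of them extracts a divisor. This means that $\psi\circ g\circ\psi^{-1}$ is a pseudo-automorphism of $B'$. It preserves $\Delta'$, again by Lemma \ref{angles}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AV23]{AV} E.~Amerik and M.~Verbitsky, \emph{Parabolic automorphisms of hyperk\"ahler manifolds}, J. Math. Pures Appl. 179 (2023); arXiv:2112.01951.

\bibitem[Bar82]{Ba} D.~Barlet, \emph{D\'eveloppement asymptotique des fonctions obtenues par int\'egration sur les fibres}, Invent. Math. 68 (1982).

\bibitem[BS91]{BS} E.~Bedford and J.~Smillie, \emph{Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. 103 (1991).

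\bibitem[BD05]{BD} F.~Berteloot and C.~Dupont, \emph{Une caract\'erisation des endomorphismes de Latt\`es par leur mesure de Green}, Comment. Math. Helv. 80 (2005).

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[CP19]{CP} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. 129 (2019); arXiv:1508.02456.

\bibitem[CaP26]{CaoP} J.~Cao and M.~P\u aun, \emph{Jet estimates and canonical non-vanishing -- a survey}, arXiv:2612.21064.

\bibitem[Del73]{De} P.~Deligne, Expos\'es XIII and XIV in \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II), Lecture Notes in Math. 340, Springer, 1973.

\bibitem[FG14]{FG} O.~Fujino and Y.~Gongyo, \emph{Log pluricanonical representations and the abundance conjecture}, Compos. Math. 150 (2014).

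\bibitem[FM00]{FM} O.~Fujino and S.~Mori, \emph{A canonical bundle formula}, J. Differential Geom. 56 (2000).

\bibitem[GKP16]{GKP} D.~Greb, S.~Kebekus and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016).

\bibitem[HJL26]{HJL} Z.~Hu, Y.~Ji and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[KMM94]{KMM} S.~Keel, K.~Matsuki and J.~McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. 75 (1994); correction, ibid. 122 (2004).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LB17]{LB} F.~Lo Bianco, \emph{An application of $p$-adic integration to the dynamics of a birational transformation preserving a fibration}, arXiv:1707.09534.

\bibitem[LS25]{LS} K.~Loginov and C.~Shramov, \emph{Finiteness of projective pluricanonical representation for automorphisms of complex manifolds}, arXiv:2504.06654.

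\bibitem[Nak04]{Na} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[NZ09]{NZ09} N.~Nakayama and D.-Q.~Zhang, \emph{Building blocks of \'etale endomorphisms of complex projective manifolds}, Proc. Lond. Math. Soc. 99 (2009).

\bibitem[NZ10]{NZ10} N.~Nakayama and D.-Q.~Zhang, \emph{Polarized endomorphisms of complex normal varieties}, Math. Ann. 346 (2010).

\bibitem[Ope26]{Op} OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[PoS17]{PS} M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity conjecture for families with maximal variation}, Invent. Math. 208 (2017).

\bibitem[PrS14]{PrSh} Yu.~Prokhorov and C.~Shramov, \emph{Jordan property for groups of birational selfmaps}, Compos. Math. 150 (2014).

\bibitem[Uen75]{Ue} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

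\bibitem[VZ01]{VZ} E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. 10 (2001).

\end{thebibliography}

\end{document}
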